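\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Classification and instability of neutral skyrmion configurations
in spinor condensate ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider static textures of an incompressible two-dimensional
ferromagnetic condensate of arbitrary spin $S$. Cherng and Demler obtained
exact neutral skyrmion configurations of this system from a separation
ansatz. Without any ansatz, we prove that a smooth static solution has
finitely many energy-lowering modes if and only if it has finite energy, and
that this happens if and only if it belongs to their rational family. In
degree $N$ the number of such modes is independent of $S$, at least one, and
generically $2N-1$. The uniform state at rest is therefore the only
energetically stable solution. We also prove that the undamped dynamics has
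exponentially growing modes for generic localized solutions of every degree,
for generic lattices with two skyrmions per cell, and for all monotonic
stripes. Finally, we bound the gradient energy of any metastable crystal by
the strength of the dipolar interaction.
\end{abstract}
\maketitle

\section{Introduction}

A low-energy effective theory can have static solutions of two different
kinds. Some minimize the energy in a topological sector, as skyrmions do in a
ferromagnet. Others are saddle points. Before using a family of exact
solutions to interpret an ordered state, one needs to know which kind they
are, and whether better candidates lie outside the family.

Ferromagnetic spinor condensates raise both questions. Experiments on
$^{87}$Rb have found spontaneously modulated spin textures and attributed them
to dipolar forces \cite{veng}. At long wavelengths the magnetization of such a
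gas is carried along by an incompressible superflow whose vorticity is the
skyrmion density \cite{lamacraft,barnett}. Cherng and Demler \cite{cd} solved
the static equations by a separation of variables. They found localized
clusters, lattices and stripes of zero net charge, and proposed these as the
starting point for understanding crystalline order. They also observed that
scale invariance prevents the simplest collapse of a skyrmion onto an
anti-skyrmion. They did not determine whether the solutions are stable or
whether the family is complete. Instabilities were already known for the
uniform helix \cite{lamacraft} and for an axially symmetric texture with
$S=1/2$ \cite{herbut}.

Our purpose is to answer both questions for every $S\ge1/2$. We prove the
following.

(i) For a smooth static solution on the plane, with no assumption of symmetry
or decay, three properties are equivalent: it has finitely many negative modes
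of the energy; it has finite energy; it is either uniform and at rest or given
by Eq.~(\ref{solution}) for a rational function $R$ of degree $N\ge1$.

(ii) In the last case the number $\nu$ of negative modes does not depend on
$S$. It obeys $1\le\nu\le2N-1$, with $\nu=2N-1$ for generic $R$. Every
nontrivial doubly periodic solution has a nonzero density of negative modes.

(iii) The linearized dynamics, without damping, has a real positive eigenvalue
for generic rational $R$ of each degree, for every $R$ of degree one, and for
$R=z^{\pm N}$. The same holds for generic elliptic $R$ of order two, and for
every monotonic stripe of Ref.~\cite{cd}. Throughout, ``generic'' means on an
open dense set of parameters.

Static solutions are harmonic maps into a squashed (Berger) three-sphere, and
we use several ideas from that subject. The rational family has also appeared
as the unitons of a deformed chiral model \cite{ddt}. Immersed minimal spheres
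in Berger spheres were classified by Abresch and Rosenberg \cite{ar}, and
their second variation of area was computed by Torralbo and Urbano \cite{tu}.
The finite-energy classification and the mode count adapt these works to
branched maps, with the help of Refs.~\cite{em,ek,mr}. Averaging the second
variation over a few test fields goes back to Xin and Leung \cite{xin,leung}.
The resulting criteria \cite{leung,hw} need positive Ricci curvature, which
our target has only for $S<1$. The main new ingredients are an averaging
identity that works for every spin, and the analysis of zero modes that leads
to (iii).

Section~\ref{sec:ferro} recalls the ordinary ferromagnet, and
Sec.~\ref{sec:spinor} rewrites the condensate in terms of a rotating frame.
Section~\ref{sec:exact} finds all solutions of finite energy.
Section~\ref{sec:negative} completes the proof of (i) and (ii), and
Sec.~\ref{sec:growth} proves (iii). Consequences for dipolar crystals are
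drawn in Sec.~\ref{sec:disc}.

\section{Skyrmions in ferromagnets}
\label{sec:ferro}

For a unit vector field $\hat n$ we write
\begin{equation}
Z=\frac{n_x+in_y}{1+n_z},\qquad
q=\hat n\cdot\partial_x\hat n\times\partial_y\hat n ,
\end{equation}
so that one skyrmion carries $\int q=4\pi$. The energy of an ordinary
ferromagnet is proportional to $\int(\nabla\hat n)^2$. Its static solutions of
finite energy are exactly those with $Z$ rational in $z=x+iy$ or in $\bar z$
\cite{bp,ew}. Each of them saturates $(\nabla\hat n)^2\ge2|q|$ and is a minimum
at fixed charge. We will see that the first statement has an exact counterpart
in the condensate, while the second is reversed.

\section{Spinor condensate ferromagnets}
\label{sec:spinor}

With $\hbar$, the mass and the density set to one, the effective theory is
\cite{lamacraft,cd}
\begin{gather}
\mathcal H=\int d^2x\Big[\frac S4(\nabla\hat n)^2+\frac12\mathbf v^2\Big],
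\nonumber\\
(\partial_t+\mathbf v\cdot\nabla)\hat n=\tfrac12\hat n\times\nabla^2\hat n,
\label{eom}\\
\nabla\cdot\mathbf v=0,\qquad \nabla\times\mathbf v=Sq .\nonumber
\end{gather}
As in Ref.~\cite{cd}, the fields are smooth, so singular vortices are
excluded.

Let $e_1,e_2,e_3$ be the standard basis. Choose $O(x)\in SO(3)$ with
$Oe_3=\hat n$, and define $\omega_\mu$ by
$O^{-1}\partial_\mu O=\omega_\mu\times$. Then
\begin{equation}
\partial_x\omega_y-\partial_y\omega_x+\omega_x\times\omega_y=0,
\label{flat}
\end{equation}
whose third component reads $\nabla\times\omega^3=-q$. Hence
$\mathbf v+S\omega^3$ is a gradient. By rotating the frame about $\hat n$ we
arrange that $\mathbf v=-S\omega^3$. Put
\[
\kappa=2S,\qquad I=\mathrm{diag}(1,1,\kappa),\qquad
\langle a,b\rangle=a\cdot Ib .
\]
The spin current $v_\mu\hat n-\frac12\hat n\times\partial_\mu\hat n$ equals
$-\frac12OI\omega_\mu$, and Eq.~(\ref{eom}) becomes
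\begin{gather}
\mathcal H=\frac S4\int\mathcal E,\qquad
\mathcal E=\langle\omega_\mu,\omega_\mu\rangle,\nonumber\\
2\omega_t\times e_3=\partial_\mu I\omega_\mu+\omega_\mu\times I\omega_\mu .
\label{top}
\end{gather}
Static solutions are thus harmonic maps into $SO(3)$ with the metric $I$.

Now perturb $O\to O\exp(\epsilon\,\xi\times)$. The part
$\xi_\perp=(\xi_1,\xi_2,0)$ tilts the spin by
$\delta\hat n=O(\xi\times e_3)$, and $\xi_3$ shifts the condensate phase. With
$D_\mu\xi=\partial_\mu\xi+\omega_\mu\times\xi$ we have
\[
\omega_\mu\to\omega_\mu+\epsilon D_\mu\xi
-\tfrac12\epsilon^2\xi\times D_\mu\xi+\dots
\]
The coefficient of $\epsilon^2$ in $\mathcal H$ is $(S/4)Q(\xi)$, where
\begin{equation}
Q(\xi)=\int\big[\langle D_\mu\xi,D_\mu\xi\rangle
-\langle\omega_\mu,\xi\times D_\mu\xi\rangle\big].
\label{Q}
\end{equation}
The number of negative modes $\nu$ is the largest dimension of a space of
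compactly supported $\xi$ on which $Q$ is negative definite.

At a solution we may equally apply the tilt first and the phase shift second.
This gives
\begin{equation}
Q(\xi)=Q(\xi_\perp)+\kappa\int\big[(\nabla\xi_3)^2
+2\partial_\mu\xi_3\,(\omega_\mu\times\xi_\perp)_3\big].
\label{Qphase}
\end{equation}
The pure phase term is positive. Eliminating the phase in favor of the
long-ranged skyrmion interaction of Ref.~\cite{cd} therefore leaves $\nu$
unchanged.

The right side of the equation of motion (\ref{top}) is minus the gradient of
$\frac12\int\mathcal E$. Linearizing, a mode $e^{\lambda t}\xi$ obeys
\begin{gather}
Q(\xi,\zeta)=\lambda\,\Omega(\xi,\zeta)\quad\text{for all test fields }\zeta,
\label{eigen}\\
\Omega(\xi,\zeta)=2\int(\xi_1\zeta_2-\xi_2\zeta_1),\nonumber
\end{gather}
where $Q(\cdot,\cdot)$ is the symmetric bilinear form of $Q$.

\section{Exact solutions with finite energy}
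\label{sec:exact}

Let $O$ be a nonconstant static solution of finite energy. A harmonic map of
finite energy from the plane to a compact manifold extends smoothly to the
Riemann sphere \cite{su}, so we work there.

Write $\partial=\partial_z$ and $\omega_z=(\omega_x-i\omega_y)/2$, and set
$\omega_\pm=\omega_z^1\pm i\omega_z^2$ and $\omega_0=\omega_z^3$.
Equations (\ref{flat}) and (\ref{top}) are equivalent to
\begin{align}
\bar\partial\omega_\pm&=\pm\tfrac i2\big[(\kappa-2)\bar\omega_0\omega_\pm
+\kappa\,\bar\omega_\mp\omega_0\big],\nonumber\\
\bar\partial\omega_0&=\tfrac i4\big(|\omega_+|^2-|\omega_-|^2\big).
\label{system}
\end{align}
They imply $\bar\partial\Phi=0$ for
\[
\Phi=\langle\omega_z,\omega_z\rangle=\omega_+\omega_-+\kappa\omega_0^2 .
\]
The sphere carries no nonzero holomorphic quadratic differential, so $\Phi=0$.

We can read Eq.~(\ref{system}) as a linear system for
$(\omega_+,\omega_0,\omega_-)$ with smooth coefficients. Locally, a solution
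of such a system is a smooth invertible matrix times a holomorphic vector
\cite{km}. The zeros of the triple are therefore isolated, and its direction
extends smoothly across them. Since $\Phi=0$, we can write
\begin{equation}
(\omega_+,\omega_0,\omega_-)=g\,(\sqrt\kappa,\,-\bar R,\,-\sqrt\kappa\,\bar R^2)
\label{param}
\end{equation}
with $R$ a smooth map of the Riemann sphere to itself. This is the
left-invariant Gauss map used in Ref.~\cite{mmpr}. Define
\[
s=|R|^2,\qquad \Delta=\kappa(1-s)^2+4s .
\]
Where $R$ is finite, the equations for $\omega_+$ and $\omega_0$ become
\begin{equation}
\bar\partial g=\tfrac i4|g|^2\Delta_{\bar R},\qquad
\partial R=\tfrac i4 g\Delta ,
\label{reduced}
\end{equation}
with subscripts denoting partial derivatives.

Consider $\Theta=g\,\partial\bar R$, which plays the role of the
Abresch--Rosenberg differential. By Eq.~(\ref{reduced}) and its conjugate,
\begin{align*}
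\bar\partial\Theta&=\tfrac i4|g|^2\Delta_{\bar R}\partial\bar R
-\tfrac i4g\,\partial(\bar g\Delta)\\
&=-\tfrac i4g\,(\Delta\,\partial\bar g+\bar g\Delta_R\,\partial R)=0 .
\end{align*}
Near $R=\infty$ we have $\Theta=\omega_-\partial(1/\bar R)/\sqrt\kappa$, which
is smooth. So $\Theta\,dz^2$ is holomorphic on the whole sphere and vanishes.
It follows that $R$ is holomorphic, and hence rational, with
$g=-4iR'/\Delta$. It is not constant, since Eqs.~(\ref{system}) and
(\ref{reduced}) would then force $\omega=0$.

The field $\omega$ determines $O$ up to a global spin rotation, so it remains
to exhibit one frame. Take the rotation by $\pi$ about the unit vector
\[
m=\big(2\,\mathrm{Re}R,\ 2\,\mathrm{Im}R,\ \sqrt\kappa(1-s)\big)/\sqrt\Delta .
\]
For this frame $\omega=-2m\times dm$, that is,
\[
\omega^1+i\omega^2=-\frac{4i\sqrt\kappa}{\Delta}(dR+R^2d\bar R),\quad
\omega^3=-\frac{8\,\mathrm{Im}(\bar R\,dR)}{\Delta},
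\]
which reproduces Eq.~(\ref{param}). Up to a global spin rotation, then,
\begin{equation}
Z=\frac{2R}{\sqrt{2S}\,(1-|R|^2)},\qquad
\mathbf v=\frac{8S\,\mathrm{Im}(\bar R\nabla R)}{\Delta}.
\label{solution}
\end{equation}
Conversely, every meromorphic $R$ gives a solution of Eq.~(\ref{system}).
Rational and elliptic $R$ give the localized and lattice solutions of
Ref.~\cite{cd}. Their ansatz therefore misses nothing at finite energy.

The energy density is $\mathcal E=32\kappa(1+s)^2|R'|^2/\Delta^2$. For $R$ of
degree $N$, the substitution $c=(1-s)/(1+s)$ gives
\begin{align}
\mathcal H&=8\pi S^2N\int_{-1}^1\frac{dc}{[1+(2S-1)c^2]^2}\nonumber\\
&=4\pi SN\Big[1+\frac{2S\arctan\sqrt{2S-1}}{\sqrt{2S-1}}\Big].
\end{align}
This is the value found in Ref.~\cite{cd} for unit winding $k$. For higher
winding the degree is multiplied by $|k|$, so the factor $k^2$ printed there
should be $|k|$.

\section{Negative modes of the energy}
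\label{sec:negative}

\subsection{Arbitrary static solutions}

We now drop the assumption of finite energy. Lift $O$ to a unit quaternion
$\mathsf u(x)$, so that $\partial_\mu\mathsf u=\frac12\mathsf u\,\omega_\mu$.
For a constant quaternion $a$ let $b=\bar{\mathsf u}a=b_0+\mathbf b$, and
define
\[
\xi^a=\Gamma\mathbf b,\qquad \Gamma=\mathrm{diag}(1,1,\ell).
\]
For $\ell=1$ these are the conformal vector fields of the round sphere used by
Leung \cite{leung}. We keep the stretching $\ell$ free. From
$\partial_\mu b=-\frac12\omega_\mu b$,
\[
D_\mu\xi^a=-\tfrac12b_0\Gamma\omega_\mu
-\tfrac12\Gamma(\omega_\mu\times\mathbf b)+\omega_\mu\times\Gamma\mathbf b .
\]

Sum the integrand of Eq.~(\ref{Q}) over an orthonormal basis of four
quaternions $a$. The integrand is quadratic in $b$, and $a\mapsto b$ is
orthogonal. At each point we may therefore sum over $b=1,e_1,e_2,e_3$ instead.
The corresponding values of $D\xi$ are $-\Gamma\omega/2$, then
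$(1-\Gamma/2)(\omega\times e_{1,2})$, and finally
$(\ell-\frac12)\,\omega\times e_3$. With $\delta=1-\ell/2$, and $\mu$ summed,
the contributions are
\begin{align*}
b=1:&\quad \tfrac14|\omega_\perp|^2+\tfrac14\kappa\ell^2|\omega^3|^2,\\
b=e_1\text{ and }e_2:&\quad
(\kappa\delta^2-\delta)|\omega_\perp|^2+(\tfrac12-\kappa)|\omega^3|^2,\\
b=e_3:&\quad (\tfrac14-\tfrac12\ell)|\omega_\perp|^2 .
\end{align*}
Their total is
\[
\big(\kappa\delta^2-\tfrac12\big)|\omega_\perp|^2
+\big(\tfrac12-\kappa\delta(2-\delta)\big)|\omega^3|^2 .
\]
For $\ell=1$ the first coefficient is $(S-1)/2$, which is useless for
$S\ge1$. For $\delta=1/(2\kappa)$, however, both coefficients equal
$-(2\kappa-1)/(4\kappa)$, which is negative for every spin. We make this
choice.

Multiply the four fields by a compactly supported function $\chi$. No term
linear in $\nabla\chi$ survives, because $\xi\times\xi=0$ and
$\langle\xi,D\xi\rangle=0$ for each of the four values of $b$. Using
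$\sum_a\langle\xi^a,\xi^a\rangle=2+\kappa\ell^2$, we obtain the identity
\begin{equation}
\sum_aQ(\chi\xi^a)=\frac{4S-1}{8S}\int\big[C_S(\nabla\chi)^2-|\omega|^2\chi^2\big],
\label{trace}
\end{equation}
where
\[
|\omega|^2=(\nabla\hat n)^2+\frac{\mathbf v^2}{S^2},\qquad
C_S=\frac{4(16S^2-4S+1)}{4S-1}.
\]

Suppose $\nu$ is finite. Then $Q\ge0$ for perturbations supported outside some
disc $r\le r_0$, since otherwise we could choose infinitely many negative
modes with disjoint supports. Take $\chi$ supported outside that disc, equal
to one for $r_0+1\le r\le\rho$, and falling to zero at $r=2\rho$. In two
dimensions $\int(\nabla\chi)^2$ stays bounded as $\rho\to\infty$.
Equation~(\ref{trace}) then gives $\int|\omega|^2<\infty$, so the energy is
finite and Sec.~\ref{sec:exact} applies. The converse is shown in the next
subsection.

For a doubly periodic solution, let $\chi$ be the lowest Dirichlet mode of a
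square of side $L$, and average Eq.~(\ref{trace}) over the position of the
square. With a bar denoting the cell average, some square contains a negative
mode as soon as
\begin{equation}
L^2\,\overline{|\omega|^2}>2\pi^2C_S .
\end{equation}
So does each of its lattice translates. Negative modes thus occur with nonzero
density in every crystal, whether or not it is of separated form.

\subsection{Counting modes at finite energy}

Since $\Phi=0$, the solution (\ref{solution}) is a branched minimal surface.
Its unit normal in the metric $I$ is
\[
\mathcal N=\big(2\,\mathrm{Re}R,\ 2\,\mathrm{Im}R,\ (1-s)/\sqrt\kappa\big)/(1+s).
\]
Split $\xi$ into $f\mathcal N$ and a tangential part generated by
$\delta R=Y$. Here $Y$ is a section of the pullback under $R$ of the tangent
bundle of the sphere, a line bundle of degree $2N$.

For any map, $\mathcal E^2=4\mathcal A^2+16|\Phi|^2$, where $\mathcal A$ is
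the area density. Expanding about $\Phi=0$, we find that $Q$ is the second
variation of area plus $8\int|\delta\Phi|^2/\mathcal E$. This is the identity
of Ejiri and Micallef \cite{em}.

The second variation of area has the form $\int[(\nabla f)^2-Vf^2]$. The phase
rotation $\xi=e_3$ is a symmetry, so its normal component, proportional to
$c=(1-s)/(1+s)$, is a zero mode. This fixes $V=-\nabla^2c/c$, in agreement
with Ref.~\cite{tu}. The tangential part contributes
$(\mathcal E/2)\,\overline{\bar\partial Y/R'}$ to $\delta\Phi$. Therefore
\begin{gather}
Q(\xi)=Q_R(f)+\|\bar\partial Y+f\Sigma\|^2,\label{split}\\
Q_R(f)=\int\Big[(\nabla f)^2-\frac{8|R'|^2}{(1+|R|^2)^2}f^2\Big].\nonumber
\end{gather}
The norm has the weight $2\mathcal E/|R'|^2$, a smooth positive metric on the
bundle. The coefficient $\Sigma$ is smooth, being pulled back from the second
fundamental form of the surface $R=z$.

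Functions vanishing near finitely many points are dense in $H^1$ of the
sphere. Equation~(\ref{split}) therefore holds across branch points, and $\nu$
may be computed on the sphere.

On a bundle of degree $2N$ the operator $\bar\partial$ is onto, with a kernel
of complex dimension $2N+1$. For any $f$ we can thus make the last term of
Eq.~(\ref{split}) vanish. It follows that \emph{$\nu$ equals the number of
negative modes of $Q_R$}, a form that does not contain $S$. This number is
finite, and it is at least one because $Q_R(1)<0$. The zero modes of $Q$ are
the pairs with $f\in\ker Q_R$ and $\delta\Phi=0$.

The form $Q_R$ has been studied for its role in the theory of minimal
surfaces. Its kernel always contains the three components of the unit vector
with stereographic coordinate $R$. Ejiri and Kotani \cite{ek} and Montiel and
Ros \cite{mr} proved that it has at most $2N-1$ negative modes, and that for
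generic $R$ it has exactly $2N-1$ negative modes and three zero modes. For
$N=1$ this count always holds, as one sees from spherical harmonics. This
completes the proof of (i) and (ii).

\section{Exponentially growing modes}
\label{sec:growth}

A saddle point of the energy can still be dynamically stable, because spins
precess and do not slide downhill. Further work is needed for (iii).

\subsection{A parity criterion}
\label{sec:parity}

Consider Eq.~(\ref{solution}) with $R$ rational. Let $\mathsf H$ be the real
space $H^1$ of fields $\xi$ on the sphere, modulo the constant $e_3$. Let
$\mathsf X\subset\mathsf H$ be the dense subspace with $\xi_\perp$ square
integrable on the plane, normed by $\int(|\nabla\xi|^2+|\xi_\perp|^2)$. Let
$\mathsf K$ be the kernel of $Q$ in $\mathsf H$. Its elements are smooth on
the sphere, so those in $\mathsf X$ have $\xi_\perp=O(r^{-2})$.

We claim that Eq.~(\ref{eigen}) has a solution in $\mathsf X$ with $\lambda>0$
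under two conditions:

(A) $\nu$ is odd.

(B) No nonzero $\xi\in\mathsf K\cap\mathsf X$ satisfies $\Omega(\xi,\zeta)=0$
for all those $\zeta\in\mathsf K$ that vanish at infinity.

\noindent Criteria of this type are familiar for Hamiltonian systems
\cite{kks,lz}. We give a proof, by Pontryagin's method, because some of our
zero modes are not square integrable.

By Eq.~(\ref{Qphase}), $Q$ differs from
$\int\langle\nabla\xi,\nabla\xi\rangle$ by terms that each contain a factor
$|\omega|\xi_\perp$. Since $|\omega|=O(r^{-2})$, these terms are compact. Put
$B_\lambda=Q-\lambda\Omega$ for real $\lambda\ne0$. Let $\tilde\xi$ be $\xi$
rotated about $e_3$ by the angle $-(\pi/4)\,\mathrm{sgn}\lambda$. Then
\begin{align*}
B_\lambda(\xi,\tilde\xi)\ge{}&\tfrac1{\sqrt2}\|\nabla\xi\|^2
+\sqrt2\,|\lambda|\,\|\xi_\perp\|^2\\
&-\mathrm{const}\int\big(|\omega||\xi_\perp||\nabla\xi|
+|\omega|^2|\xi_\perp|^2\big).
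\end{align*}
So $B_\lambda$ is Fredholm of index zero on $\mathsf X$, and it is invertible
at some large $\lambda=\Lambda$. Its transpose is $B_{-\lambda}$, so real
eigenvalues come in pairs $\pm\lambda$. It suffices to find one that is
nonzero.

Define $T:\mathsf H\to\mathsf X$ by
\begin{equation}
\Lambda\Omega(T\eta,\zeta)=Q(\eta+T\eta,\zeta),\qquad \zeta\in\mathsf X,
\label{cayley}
\end{equation}
and let $U=1+2T$. Taking $\zeta=T\eta$ shows that $Q(U\eta)=Q(\eta)$. Also $U$
is the identity on $\mathsf K$. It therefore acts on $\mathsf H/\mathsf K$,
where $Q$ is nondegenerate and $U$ is injective.

Split $\mathsf H/\mathsf K$ into a negative part of dimension $\nu$ and a
positive part, both normed by $|Q|$. The $\nu$-dimensional subspaces on which
$Q\le0$ are the graphs of contractions $A$ from the first part to the second.
These contractions form a weakly compact convex set, on which $U$ acts by
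\[
A\mapsto(U_{+-}+U_{++}A)(U_{--}+U_{-+}A)^{-1}.
\]
This map is weakly continuous because $\nu$ is finite. It has a fixed point by
the Schauder--Tychonoff theorem; this is Fan's argument \cite{fan}.

We thus have a real invariant subspace of dimension $\nu$. By (A) it contains
a real eigenvector: there is $\eta\notin\mathsf K$ with $Q(\eta)\le0$ and
$U\eta=\sigma\eta$ modulo $\mathsf K$. Put $\xi=T\eta$, so that
$2\xi=(\sigma-1)\eta$ modulo $\mathsf K$. We have $\xi\ne0$, since otherwise
Eq.~(\ref{cayley}) would put $\eta$ in $\mathsf K$. Equation~(\ref{cayley})
now gives
\begin{equation}
(\sigma+1)\,Q(\xi,\zeta)=(\sigma-1)\,\Lambda\,\Omega(\xi,\zeta).
\end{equation}

If $\sigma=-1$, then $\xi_\perp=0$ and Eq.~(\ref{Qphase}) gives $Q(\xi)>0$.
This contradicts $Q(\xi)=Q(\eta)\le0$.

If $\sigma=1$, then $\xi\in\mathsf K\cap\mathsf X$ and
$\Lambda\Omega(\xi,\zeta)=Q(\eta,\zeta)$ on $\mathsf X$. Take for $\zeta$ a
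zero mode that vanishes at infinity, cut off at a large radius. As the cutoff
is removed the right side tends to zero. The left side converges because its
integrand is $O(r^{-3})$. This contradicts (B).

Hence $\lambda=\Lambda(\sigma-1)/(\sigma+1)$ is a real nonzero eigenvalue,
which proves the claim.

The proof also applies on a torus. There $\mathsf X=\mathsf H$, and (B) says
that $\Omega$ is nondegenerate on $\mathsf K$. It applies as well to
perturbations invariant under a compact symmetry group of $Q$ and $\Omega$,
with (A) and (B) checked in that sector. Averaging the test field over the
group shows that the resulting mode solves the full Eq.~(\ref{eigen}).

\subsection{Localized skyrmions and anti-skyrmions}

Write $R=P_1/P_2$ with coprime polynomials of maximal degree $N$. The
tangential zero modes are $Y=w/P_2^2$, where $w$ is a polynomial of degree at
most $2N$. On them $\Omega=2\,\mathrm{Im}\,h$, with
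\begin{equation}
h(w,\tilde w)=\int j(R)\,\bar Y\tilde Y\,d^2x,\qquad
j=\frac{16\kappa(1-s^2)}{\Delta^2}.
\end{equation}
Here $j$ is the Jacobian of the map $R\mapsto\hat n$. The weight
$j/|P_2|^4$ is smooth and $O(r^{-4N})$.

The translations correspond to $Y=R'$, that is, to $w_0=P_1'P_2-P_1P_2'$.
Since $j=\partial_{\bar R}(16\bar R/\Delta)$, Stokes' theorem gives
\begin{equation}
h(w_0,w)=\pi\lim_{z\to\infty}\frac{16\,z\,\bar R\,Y}{\Delta}.
\label{stokes}
\end{equation}
This vanishes when $\deg w\le2N-2$. It is nonzero when $\deg w=2N-1$, provided
$R(\infty)\ne0,\infty$.

For $R=z^N$ the form $h$ is diagonal on monomials. The function
$r^{2N}j(r^N)$ is positive for $r<1$ and odd under $r\to1/r$. With
$p=2(k+1-N)$ it follows that
\begin{equation}
h(z^k,z^k)=2\pi\int_0^1(r^{p}-r^{-p})\,r^{2N}j(r^N)\,\frac{dr}r
\label{diag}
\end{equation}
for $0\le k\le2N-2$. This is zero only for $k=N-1$.

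On polynomials of degree at most $2N-2$, the form $h$ therefore has rank
$2N-2$ at $R=z^N$. Its minors are real analytic on the connected space of
pairs $(P_1,P_2)$. So the rank is $2N-2$ for generic $R$, and the null space
is then spanned by $w_0$.

Choose $R$ with this property and with the generic count of $2N-1$ negative
modes and three zero modes for $Q_R$. Require also that
$R(\infty)\ne0,\infty$ and that $R$ be unbranched at infinity. These
conditions define an open dense set, and (A) holds on it.

To check (B), let $\xi\in\mathsf K\cap\mathsf X$, and subtract a multiple of
$e_3$ so that $\xi(\infty)=0$. Work in the coordinate $1/z$. At infinity
$\xi_\perp$ vanishes to second order, so $\delta\Phi=0$ reduces there to
$\omega_0\,\partial\xi_3=0$. Our assumptions on $R$ give $\omega_0\ne0$ at
that point. Hence all of $\xi$ vanishes to second order, and so does $f$.

But $f$ is a first spherical harmonic composed with the unbranched map $R$.
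Such a function cannot vanish together with its gradient unless $f\equiv0$. So
$\xi$ is tangential, with $\deg w\le2N-2$. If $\xi$ violated (B), then
$h(w,\tilde w)$ would vanish for every $\tilde w$ of degree at most $2N-1$.
The rank condition would make $w$ a multiple of $w_0$, and
Eq.~(\ref{stokes}) would then give $w=0$. Thus (B) holds, and generic
solutions of every degree have a growing mode.

For $R=z^N$ we restrict to axially symmetric perturbations. On radial
functions $Q_R$ is, up to a factor, the form for $N=1$. It has one negative
mode, and its only zero mode is the global phase. The remaining zero modes are
the complex multiples of $Y=R$. For $N=1$ they are not in $\mathsf X$. For
$N\ge2$ they satisfy $h(z^N,z^N)\ne0$ by Eq.~(\ref{diag}). In both cases (A)
and (B) hold. The solution $z^{-N}$ is the time reverse of $z^N$, up to a spin
rotation, and has the same real eigenvalues.

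For $N=1$ the only genericity condition that can fail is
$R(\infty)\ne0,\infty$. When it fails, $R$ is $z^{\pm1}$ up to translation,
rotation and scaling. Hence \emph{every} solution with one skyrmion and one
anti-skyrmion has a growing mode.

\subsection{Lattices of skyrmions and anti-skyrmions}

The smallest cell occurs for elliptic $R$ of order two. Such a function is
even about some point, and even perturbations are functions of $R$. In this
sector $Q$ is twice the form for $R=z$, so (A) holds with $\nu=1$.

The kernel has dimension eight. It is spanned by M\"obius transformations of
$R$ and by spin rotations. Differentiating Eq.~(\ref{solution}), its elements
are
\begin{gather*}
(1-s)^2\delta Z=A_0+A_1s+A_2s^2+\bar BR^2+R(\gamma+\bar\gamma s),\\
B=A_0-\tau A_1+A_2,\qquad \tau=2/\kappa-1,
\end{gather*}
with arbitrary complex $A_0,A_1,A_2,\gamma$. The determinant of $\Omega$ on
this space is real analytic on the connected family of lattices and order-two
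functions. To prove (B) generically, one nondegenerate example is enough.

Take $R=f_0\,\mathrm{sl}(z)$, where $\mathrm{sl}$ is the lemniscate sine and
$f_0>0$. Then $d^2x\propto d^2R/|f_0^4-R^4|$. Define
\[
M_k=\int\frac{s^k\,d^2R}{\Delta^2\,|f_0^4-R^4|}.
\]
We have $\Omega=8\int\mathrm{Im}(\overline{\delta Z}\,\delta\tilde Z)/(1+|Z|^2)^2$
and $1+|Z|^2=\Delta/[\kappa(1-s)^2]$. The fourfold symmetry removes all
angular cross terms. Thus $\Omega$ is a positive multiple of
\begin{gather*}
\mathrm{Im}\Big[(M_1-M_3)\,\bar\gamma\tilde\gamma
+\sum_{i,k=0}^2\bar A_iG_{ik}\tilde A_k\Big],\\
G_{ik}=M_{i+k}-M_2\beta_i\beta_k,\qquad \beta=(1,-\tau,1).
\end{gather*}

As $f_0\to0$, $M_0$ diverges like $f_0^{-2}$ and $M_1$ like $|\log f_0|$. For
$k=2,3,4$ we have $M_k\to\pi\int_0^\infty s^{k-2}\Delta^{-2}ds$. Using
$\Delta=\kappa(1+2\tau s+s^2)$,
\[
G_{22}=M_4-M_2\to0,\qquad G_{12}=M_3+\tau M_2\to\frac{\pi}{2\kappa^2}.
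\]
Hence $\det G/M_0\to-\pi^2/(4\kappa^4)$ and $M_1-M_3\to\infty$. For small
$f_0$ the form is nondegenerate. A generic lattice of order two therefore has
a growing mode with the periodicity of the lattice itself.

\subsection{Stripe configurations}

Let $\hat n$ be a unit vector $\hat p(y,t)$ rotated about $e_3$ by the angle
$kx$, and let $\mathbf v=(-Sk(p_z+C),0)$. The constraints in Eq.~(\ref{eom})
are satisfied, and the dynamics becomes
\begin{gather*}
2\partial_t\hat p=\hat p\times(\hat p''-W e_3),\\
W=k^2[(2S-1)p_z+2SC].
\end{gather*}
The stripes of Ref.~\cite{cd} are $\hat p=(\sin\alpha,0,\cos\alpha)$ with
$\alpha''+W\sin\alpha=0$. Let $u_1$ and $u_2$ be the perturbations of $\hat p$
along $\partial_\alpha\hat p$ and $e_2$. They obey $2\dot u_1=H_-u_2$ and
$2\dot u_2=-H_+u_1$, where
\[
H_+=-\partial_y^2-\frac{d(W\sin\alpha)}{d\alpha},\quad
H_-=-\partial_y^2-\alpha'^2-W\cos\alpha .
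\]
These operators satisfy $H_+\alpha'=0$ and $H_-\sin\alpha=0$.

For a monotonic stripe, $\alpha'$ is periodic and has no nodes, so $H_+>0$ at
every small nonzero Bloch wavenumber. The periodic function $\sin\alpha$ does
have nodes. So $H_-$ has a negative eigenvalue at zero wavenumber, and hence
at small wavenumbers. Then $H_+^{1/2}H_-H_+^{1/2}$ has a negative eigenvalue
$-4\lambda^2$, which gives a mode growing as $e^{\lambda t}$. This completes
the proof of (iii). Exchanging the roles of $H_\pm$ gives the same conclusion
for oscillatory stripes that avoid $n_z=\pm1$.

\section{Discussion}
\label{sec:disc}

The collapse considered in Ref.~\cite{cd} is a tangential deformation, and
Eq.~(\ref{split}) confirms that no such deformation lowers the energy. The
instability lies in the normal direction, where the spin and the condensate
phase change together. Any metastable crystal must therefore be held in place
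by interactions beyond Eq.~(\ref{eom}).

Equation~(\ref{trace}) says how strong these must be, because its derivation
did not use the equations of motion. Add a term
$\frac12\int\hat n\cdot\mathcal D\hat n$, where $\mathcal D$ is a symmetric,
translation-invariant operator with spectrum in $[d_-,d_+]$. This covers the
quadratic Zeeman shift and the dipolar interaction in a layer of finite
thickness.

Along the four variations $\chi\xi^a$, the first and second derivatives of
$\hat n$ satisfy $\sum_a|\delta\hat n|^2=2\chi^2$ and
$\sum_a\delta^2\hat n=-2\chi^2\hat n$. The new term thus adds at most
$\int\chi^2(d_+-\hat n\cdot\mathcal D\hat n)$ to the summed coefficients of
$\epsilon^2$. Suppose a doubly periodic state has no negative mode. Average
over translations of $\chi$, use
$\overline{\hat n\cdot\mathcal D\hat n}\ge d_-$, and dilate $\chi$ until its
gradient is negligible. The result is
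\begin{equation}
\overline{(\nabla\hat n)^2+\mathbf v^2/S^2}\le\frac{32\,(d_+-d_-)}{4S-1}.
\end{equation}
A weak dipolar coupling can stabilize a texture only on length scales where
the gradient energy is at most of the order of the dipolar energy. The exact
solutions may resemble the crystals of Ref.~\cite{cd2}, but the coupling
cannot be a small perturbation of their stability.

Our results concern smooth textures of the incompressible theory. The
energetic statements (i) and (ii) cover all of its static solutions. The
dynamical statement (iii) is linear and covers the classes listed there. We
have not decided real-time stability for the remaining exceptional $R$,
including the square lattice with $f_0=1$, where $M_1=M_3$. It is also open
for larger cells, for single domain walls, and for oscillatory stripes that
pass through a pole.

To summarize, the rational solutions of Cherng and Demler are the only
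nontrivial static states with finite energy, and the only ones with finitely
many negative modes. Every nontrivial static state is a saddle point, for
every spin. For generic localized solutions and for the simplest lattices and
stripes, the instability also develops without any dissipation.

\end{document}
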